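# The Erdős–Kac moments from an upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Granville and Soundararajan's uniform estimate for the moments in the Erdős–Kac theorem. It rests on a single upper bound, which comes from the prime factorization of $N!$. The last step of the proof also gives their moment estimates under sieve hypotheses.

Write $\omega(n)$ for the number of primes dividing $n$, and put $L=\log\log x$. A prime $p$ divides $[x/p]$ of the integers up to $x$, so Mertens' estimate
$$
\sum_{p\le x}\frac1p=L+O(1) \tag{1}
$$
shows that $\omega(n)$ has mean $L+O(1)$ on these integers. Hardy and Ramanujan [10] found that $\omega(n)$ seldom strays much further than $\sqrt L$ from this mean, and Turán [16] explained this by estimating the variance. Erdős and Kac [5] then proved that the distribution of $(\omega(n)-L)/\sqrt L$ tends to the standard normal law. Their theorem follows if one can show that the moments of this quantity approach the normal moments, and there are two established ways of doing so.

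The first is to multiply out. Delange [3] and Halberstam [9] evaluated each fixed moment, and Billingsley [1] shortened the calculation by a comparison with independent random variables. Granville and Soundararajan [8] found an arrangement that handles the $k$-th moment uniformly for $k\le L^{1/3}$. They discard the primes above $x^{1/k}$, expand over $k$-tuples of the remaining primes, and sort the tuples by their multiplicities. They then restore the large primes with the help of all the lower moments.

The second way starts from Selberg's formula [15]
$$
\sum_{n\le x}z^{\omega(n)}=x(\log x)^{z-1}\Big(A(z)+O\Big(\frac1{\log x}\Big)\Big), \tag{2}
$$
valid for bounded complex $z$, where $A$ is an explicit entire function. Delange [4] derived the fixed moments from (2), and Gorodetsky [7] has used it to treat all $k\ll L$. Here the difficulty lies in (2), which Selberg proved by integrating complex powers of $\zeta(s)$ through a zero-free region.

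In this note we observe that (2) can be replaced by a mere upper bound for $z$ near $1$, and that this bound has an elementary proof of a few lines. We obtain the main theorem of [8] in full, and the only estimate for primes that we quote is (1). From now on all implied constants are absolute.

**Theorem 1.** *Put $C_k=k!/(2^{k/2}\Gamma(k/2+1))$, and let $k\le L^{1/3}$ be a natural number. If $k$ is even then*
$$
\sum_{n\le x}(\omega(n)-L)^k=C_k\,xL^{k/2}\Big(1+O\Big(\frac{k^{3/2}}{\sqrt L}\Big)\Big),
$$
*and if $k$ is odd then*
$$
\sum_{n\le x}(\omega(n)-L)^k\ll C_k\,xL^{k/2}\,\frac{k^{3/2}}{\sqrt L}.
$$

Here is the upper bound that we need.

**Proposition 2.** *For $x\ge e$ and complex $u$ with $|u|\le\frac14$,*
$$
F(x):=\sum_{n\le x}(1+u)^{\omega(n)}\ll x(\log x)^{\operatorname{Re}u}.
$$

*Deduction of Theorem 1.* We may suppose that $L\ge125$, since otherwise $x$ and $k$ are bounded. As a function of $u$, the ratio $F(x)/([x]e^{uL})$ is entire and equals $1$ at $u=0$. By Proposition 2 it is $O(1)$ on the disc $|u|\le\frac14$, so by Schwarz's lemma it is $1+O(|u|)$ there. Taking $u=e^t-1$ gives, for complex $|t|\le\frac15$,
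$$
\sum_{n\le x}e^{t(\omega(n)-L)}=[x]\,e^{L(e^t-1-t)}\big(1+O(|t|)\big). \tag{3}
$$

Let $\delta=k^{3/2}/\sqrt L\le1$. The circle $|t|=\sqrt{k/L}$ has radius at most $L^{-1/3}\le\frac15$, and on it each of $|t|$, $L|t|^3$ and $1/x$ is at most $\delta$. Hence the right side of (3) is $xe^{Lt^2/2}(1+O(\delta))$ on this circle, and Cauchy's formula gives
$$
\frac1x\sum_{n\le x}(\omega(n)-L)^k=\frac{k!}{2\pi i}\oint e^{Lt^2/2}\big(1+O(\delta)\big)\frac{dt}{t^{k+1}}.
$$
The main term is $k!$ times the coefficient of $t^k$ in $e^{Lt^2/2}$. This is $C_kL^{k/2}$ for even $k$, and $0$ for odd $k$. The error is $O(\delta)$ times
$$
k!\oint\big|e^{Lt^2/2}\big|\frac{|dt|}{|t|^{k+1}}
=k!\Big(\frac{eL}k\Big)^{k/2}\int_0^{2\pi}e^{-k\sin^2\theta}\,d\theta
\ll\frac{k!}{\sqrt k}\Big(\frac{eL}k\Big)^{k/2}\ll C_kL^{k/2}, \tag{4}
$$
where we used $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$ and Stirling's bound $\Gamma(k/2+1)\ll\sqrt k\,(k/2e)^{k/2}$. ∎

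*Proof of Proposition 2.* Let $d$ run over squarefree numbers. Since $(1+u)^{\omega(n)}=\sum_{d|n}u^{\omega(d)}$, we have
$$
F(x)=\sum_{d\le x}u^{\omega(d)}\Big[\frac xd\Big]
\qquad\text{and}\qquad
I(x):=\int_1^x\frac{F(v)}{v^2}\,dv=\sum_{d\le x}\frac{u^{\omega(d)}}d\int_1^{x/d}\frac{[v]}{v^2}\,dv.
$$
Multiply the first sum by $\log x=\log(x/d)+\sum_{p|d}\log p$, and in the terms containing $\log p$ replace $d$ by $dp$, with $p\nmid d$. Writing $y$ for $x/d$, we obtain the identity
$$
F(x)\log x-(1+u)xI(x)=\sum_{d\le x}u^{\omega(d)}\Big([y]\log y+u\sum_{p\nmid d}\Big[\frac yp\Big]\log p-(1+u)\,y\int_1^y\frac{[v]}{v^2}\,dv\Big). \tag{5}
$$

For $y\ge1$, each of the three quantities
$$
[y]\log y,\qquad\sum_p\Big[\frac yp\Big]\log p,\qquad y\int_1^y\frac{[v]}{v^2}\,dv
$$
equals $y\log y+O(y)$. This is clear for the first and third. The second differs from $\log([y]!)=\sum_p\sum_{j\ge1}[y/p^j]\log p$ by at most $y\sum_p\frac{\log p}{p(p-1)}\ll y$. Omitting the primes that divide $d$ changes it by at most $\omega(d)y$.

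The terms $y\log y$ therefore cancel in (5), and the expression in large parentheses is $\ll(1+\omega(d))y\le2^{\omega(d)}x/d$. Since $2|u|\le\frac12$, it follows from (1) that
$$
F(x)\log x-(1+u)xI(x)\ll x\prod_{p\le x}\Big(1+\frac1{2p}\Big)\ll x\sqrt{\log x}. \tag{6}
$$
Thus, for non-integral $x>e$,
$$
\Big(\frac{I(x)}{(\log x)^{1+u}}\Big)'=\frac{F(x)\log x-(1+u)xI(x)}{x^2(\log x)^{2+u}}\ll\frac1{x(\log x)^{5/4}}.
$$
The right side is integrable over $[e,\infty)$. As $I$ is continuous and $I(e)\ll1$, we deduce that $I(x)\ll(\log x)^{1+\operatorname{Re}u}$. Inserting this in (6) gives
$$
F(x)\ll x(\log x)^{\operatorname{Re}u}+x(\log x)^{-1/2}\ll x(\log x)^{\operatorname{Re}u}. \qquad∎
$$

The proof of Theorem 1 is now complete. In contrast with [8], no primes were discarded or restored, no tuples were counted, and no moment was used to estimate another. In contrast with [4] and [7], we needed neither the zeta function nor the function $A(z)$. Two observations account for the saving. The first is that boundedness, together with the trivial value at $u=0$, is enough to give (3). The second is that in (5) the primes appear only through $\sum_p[y/p]\log p$, so the prime number theorem is not required.

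The individual devices have earlier sources. The use of $\log N!$ is Chebyshev's. Weighting by a logarithm to obtain an integral equation is the method of Wirsing [17] and of Levin and Fainleib [13]. Our proof of Proposition 2 adapts the version in [12, Theorem 1.1], which treats sums like $\sum u^{\omega(d)}/d$. That crude error terms suffice for small $u$ parallels Iwaniec's treatment [11] of sieves of small dimension. The use of a bound in a complex neighbourhood to force a central limit theorem is known in probability; see Bryc [2]. Finally, the circle estimate (4) is essentially Lemma 3.1 of Gorodetsky [7], who applies it to (2) and whose argument is the closest to ours. What we offer is the reduction of Theorem 1 to Proposition 2, and the direct proof of that bound through (5).

One can also read the Erdős–Kac theorem straight from (3), with the sharp error term of Rényi and Turán [14]. Let $\phi$ be the characteristic function of $(\omega(n)-L)/\sqrt L$, for $n$ chosen uniformly from the integers up to $x$. Taking $t=i\tau/\sqrt L$ in (3) gives
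$$
\phi(\tau)-e^{-\tau^2/2}\ll\frac{|\tau|+|\tau|^3}{\sqrt L}\,e^{-\tau^2/3}\qquad\text{for }|\tau|\le T:=\sqrt L/5.
$$
By Esseen's inequality [6, §XVI.3], the distribution function differs from the normal one by
$$
\ll\frac1T+\int_{-T}^T\big|\phi(\tau)-e^{-\tau^2/2}\big|\frac{d\tau}{|\tau|}\ll\frac1{\sqrt L}.
$$

Granville and Soundararajan go on to study sequences that satisfy sieve hypotheses. Proposition 2 is not available in that generality, but (4) still replaces their counting of tuples. We include the argument, which combines Billingsley's comparison [1] with the treatment of independent sums in [7].

Let $\mathcal A$ be a multiset of $x$ natural numbers, and let $\mathcal P$ be a finite set of primes. For squarefree $d$, write the number of multiples of $d$ in $\mathcal A$ as $xh(d)/d+r_d$, where $h$ is multiplicative and $0\le h(p)\le p$. Given real numbers $g(p)$ with $|g(p)|\le M$, put
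$$
\lambda=\sum_{p\in\mathcal P}\frac{h(p)}p,\qquad
\mu=\sum_{p\in\mathcal P}g(p)\frac{h(p)}p,\qquad
\sigma^2=\sum_{p\in\mathcal P}g(p)^2\frac{h(p)}p\Big(1-\frac{h(p)}p\Big).
$$
Let $D_k$ be the set of products of at most $k$ distinct primes from $\mathcal P$. The next statement is Proposition 4 of [8] for finite $\mathcal P$, and the case $g(p)=M=1$ is their Proposition 3.

**Proposition 3.** *Let $k\le(\sigma/M)^{2/3}$ be a natural number, and put*
$$
S_k=\sum_{a\in\mathcal A}\Big(\sum_{p|a,\ p\in\mathcal P}g(p)-\mu\Big)^k,\qquad
\delta=\frac{k^{3/2}M}\sigma,\qquad
R=(M\lambda)^k\sum_{d\in D_k}|r_d|.
$$
*Then $S_k=C_kx\sigma^k(1+O(\delta^2))+O(R)$ if $k$ is even, and $S_k\ll C_kx\sigma^k\delta+R$ if $k$ is odd.*

*Proof.* By scaling we may take $M=1$, so that $k^3\le\sigma^2\le\lambda$. For variables $b_p\in\{0,1\}$, the relations $b_p^2=b_p$ give an expansion
$$
\Big(\sum_{p\in\mathcal P}g(p)b_p-\mu\Big)^k=\sum_{d\in D_k}c_d\prod_{p|d}b_p.
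$$
Only $\mu$ and the $g(p)$ with $p|d$ contribute to $c_d$, so $|c_d|\le(\lambda+k)^k\le e\lambda^k$. Use this expansion once with $b_p$ the indicator of $p|a$, and once with independent random $b_p$ of mean $h(p)/p$. Comparing the two gives
$$
S_k=x\,\mathbb E X^k+O(R),\qquad\text{where}\quad X=\sum_{p\in\mathcal P}X_p,\quad X_p=g(p)\Big(b_p-\frac{h(p)}p\Big).
$$

Each $X_p$ has mean $0$ and variance $v_p\le\frac14$, and $|\mathbb EX_p^j|\le v_p$ for $j\ge2$ because $|X_p|\le1$. For $|t|\le1$ we therefore have $|\mathbb Ee^{tX_p}-1|\le v_p|t|^2\le\frac14$, and
$$
\log\mathbb Ee^{tX_p}=\tfrac12v_pt^2+\tfrac16t^3\,\mathbb EX_p^3+O(v_p|t|^4).
$$
Sum this over $p$, and put $\kappa=\frac16\sum_p\mathbb EX_p^3$, so that $|\kappa|\le\sigma^2$. On the circle $|t|=\sqrt k/\sigma\le1$ we have $|\kappa t^3|\le\delta\le1$ and $\sigma^2|t|^4\le\delta^2$. Hence
$$
\mathbb Ee^{tX}=e^{\sigma^2t^2/2}\big(1+\kappa t^3+O(\delta^2)\big).
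$$
Now apply Cauchy's formula and (4), which holds with any positive number in place of $L$, and in particular with $\sigma^2$. For odd $k$ we use that the last factor is $1+O(\delta)$. For even $k$ the odd function $\kappa t^3e^{\sigma^2t^2/2}$ contributes nothing to the coefficient of $t^k$, which leaves the relative error $O(\delta^2)$. ∎

Applications of Proposition 3, to shifted primes and to values of polynomials among others, are described in [8]. For the moments of $\omega(n)$ beyond the range of Theorem 1, where they cease to match the normal moments, see [7].
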